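# Sharp relations between entropy exchange, coherent information and concurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive sharp relations between the entropy exchange, the coherent information and the concurrence for arbitrary qubit channels. At fixed input entanglement and output concurrence, dephasing minimizes the entropy exchange and maximizes the coherent information. It also has the largest quantum and private capacity among channels of equal concurrence. We determine the whole region of concurrence and coherent information for two qubits, and find that the coherent information can be negative up to concurrence $0.724$. If the input is optimized, a channel concurrence $c$ guarantees positive coherent information in a single use exactly when $\delta=2c^2-1>0$, and the worst-case value is asymptotically $\delta^2\ln^2\delta$. An extension to higher dimensions is discussed.

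---

The concurrence [1] measures how much entanglement survives a noisy qubit channel. The entropy exchange and the coherent information [2] measure what leaks to the environment and what can be transmitted. Xiang and Xiong [3] calculated all three for a dephasing model, and observed that the coherent information follows the concurrence while the entropy exchange moves against it.

Several related results are known. Wei *et al.* [4] found the largest entropy at given concurrence, and Friis *et al.* [5] located the Bell-diagonal states with positive coherent information. Wolf and Pérez-García [6] obtained the capacity of qubit channels with two Kraus operators and bounded other capacities by convex decomposition. Siddhu *et al.* [7] gave a positivity condition for the damping-dephasing family. Recent work [8] establishes positive capacity for very noisy qubit channels by coding over many uses. In this paper we treat all qubit channels and all inputs, and derive three results that to our knowledge are new: the upper bounds (5) and (6), the lower boundary (12), and the single-use guarantee (16).

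We first fix the notation. Qubits $R$ and $Q$ start in a pure state, a channel acts on $Q$, and the final state is $\rho$, with marginals $\rho^R$ and $\rho^{Q'}$. Every two-qubit state arises in this way. With natural logarithms, the *entropy exchange* and the *coherent information* are

$$S_e=S(\rho),\qquad I_e=S(\rho^{Q'})-S(\rho). \tag{1}$$

$S_e$ is concave and $I_e$ is convex in $\rho$. Let $C$ be the concurrence of $\rho$, and let $\tau=4\det\rho^R$ be the squared concurrence of the input. The *channel concurrence* $c$ is the value of $C$ for a maximally entangled input. For any input, $C=c\sqrt\tau$ [9].

We use the homogeneous form of the entropy and its integral representation [10]. With $\bar a=\sum_i a_i$,

$$H(a_1,\dots,a_n)=\bar a\ln\bar a-\sum_i a_i\ln a_i=\int_0^\infty\ln\frac{\prod_i(t+a_i)}{t^{n-1}(t+\bar a)}\,dt. \tag{2}$$

The Gibbs inequality reads $H\le\bar a\ln\sum_i\omega_i-\sum_i a_i\ln\omega_i$ for positive weights $\omega_i$. Writing $h(x)=H(x,1-x)$, the entropy of a qubit state with determinant $\tau/4$ is

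$$f(\tau)=h\Big(\frac{1-\sqrt{1-\tau}}2\Big)=\int_0^\infty\ln\Big[1+\frac{\tau}{4t(t+1)}\Big]dt. \tag{3}$$

The integral shows that $f$ is increasing and concave, and that $\tau f'(\tau)$ is increasing.

In the model of Ref. [3], $\tau=\sin^2\theta$ and $C=\sin\theta\,|\cos\lambda t|$. Its analytic expressions can be rewritten as

$$S_e=f(\tau-C^2),\qquad I_e=f(\tau)-f(\tau-C^2). \tag{4}$$

We now show that this model is extremal. *For every qubit channel and every input,*

$$\boxed{S_e\ge f(\tau-C^2),\qquad I_e\le f(\tau)-f(\tau-C^2).} \tag{5}$$

The first inequality can also be extracted from the purity bound of Ref. [11]. For $C=0$ both are standard properties of separable states, so let $C>0$.

The main step is to write $\rho$ as a mixture of states of rank at most two, each with the same marginal $\rho^R$ and with concurrence at most $C$. Wootters' construction [1] gives linearly independent vectors with $\rho=\sum_i|y_i\rangle\langle y_i|$ and $\langle y_i|\tilde y_j\rangle=\Lambda_{ij}$. Here the tilde is the spin flip, $\Lambda$ is real and diagonal, and $\operatorname{Tr}\Lambda=C$. For a real positive semidefinite matrix $M$, put $\rho_M=\sum_{ij}M_{ij}|y_i\rangle\langle y_j|$. The conditions

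$$\operatorname{Tr}_{Q}\rho_M=\rho^R,\qquad \operatorname{Tr}M\Lambda=C$$

are five real linear equations. They define a compact convex set containing the identity matrix.

We apply the dimension count of Barvinok and Pataki [12]. At a point of rank $k$, the real symmetric perturbations supported on its range form a space of dimension $k(k+1)/2$. An extreme point therefore has $k(k+1)/2\le5$, so $k\le2$.

Write such a point as $M=m_1m_1^T+m_2m_2^T$. Rotating the pair $(m_1,m_2)$ through $\pi/2$ exchanges the two numbers $m_j^T\Lambda m_j$, so at some intermediate angle both equal $C/2$. The unnormalized vector $\sum_i(m_j)_i|y_i\rangle$ has concurrence $|m_j^T\Lambda m_j|$. Hence $\rho_M$ has concurrence at most $C$. Expanding the identity matrix in extreme points gives the required mixture.

By concavity of $S_e$ and convexity of $I_e$, it remains to prove Eq. (5) for each component. Purify a component with a qubit $E$, and put $\tau_X=4\det\rho^X$. For three qubits in a pure state, $\tau_X=C_{XY}^2+C_{XZ}^2+\tau_3$, with the same $\tau_3$ for each choice of $X$ [13]. Thus

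$$\tau_E=\tau-C_{RQ}^2+C_{QE}^2\ge\tau-C^2,\qquad \tau_Q-\tau_E=C_{RQ}^2-C_{RE}^2\le C^2 .$$

Since $S_e=f(\tau_E)$ and $I_e=f(\tau_Q)-f(\tau_E)$, monotonicity and concavity of $f$ give Eq. (5).

The same decomposition controls the regularized capacities. *The quantum capacity $\mathcal Q$ and the private capacity $\mathcal P$ of every qubit channel satisfy*

$$\boxed{\mathcal Q\le\mathcal P\le\ln2-h\Big(\frac{1-c}{2}\Big),} \tag{6}$$

*with equality for dephasing.*

For $c=0$ the channel breaks entanglement and both capacities vanish. Otherwise, decompose the output of a maximally entangled input as above. This makes the channel a mixture of channels with at most two Kraus operators and concurrence at most $c$. For each of them, Eq. (5) and the monotonicity of $\tau f'(\tau)$ give

$$I_e\le f(\tau)-f\big((1-c^2)\tau\big)\le f(1)-f(1-c^2),$$

which is the right side of Eq. (6).

Each component is degradable or antidegradable [6]. Following Ref. [14], replace each antidegradable component by the flagged equal mixture of itself and its complement. The replacement is degradable, has $I_e=0$, and yields the component by postprocessing. The flagged mixture of all components is then degradable and simulates the original channel. For a degradable channel $\mathcal Q=\mathcal P=\max I_e$ [15], and the $I_e$ of a flagged mixture is the average over its components. This proves Eq. (6), and Eq. (4) at $\tau=1$ gives the equality case.

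Next we ask how small the coherent information can be. In given local bases of $RQ$, denote the populations of $|00\rangle,|11\rangle,|01\rangle,|10\rangle$ by $A,B,U,V$. Choose the phases so that $z=\langle00|\rho|11\rangle\ge0$. For every entangled state there are local bases in which

$$C\le2\big(z-\sqrt{UV}\big). \tag{7}$$

This is a form of Verstraete's witness formula, and we recall its derivation. A full-rank state can be filtered to an unnormalized Bell-diagonal state $\beta=(F\otimes G)\rho(F\otimes G)^\dagger$ of the same concurrence, with $\det F=\det G=1$ [16]. Take the singlet weight to be the largest. With $\mathbb S$ the swap and $T=G^\dagger F$,

$$C=-\operatorname{Tr}\beta\,\mathbb S=-\operatorname{Tr}\rho\,\mathbb S(T\otimes T^\dagger).$$

In the singular bases of $T$, whose singular values are $s^{\pm1}$, the last operator is

$$s^2|00\rangle\langle00|+s^{-2}|11\rangle\langle11|+|01\rangle\langle10|+|10\rangle\langle01|.$$

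Relabeling the basis of $Q$ gives Eq. (7). Continuity and compactness of the unitary group extend it to all ranks.

Averaging over the rotations $e^{i\phi\sigma_z}\otimes e^{-i\phi\sigma_z}$ removes all entries except $A,B,U,V,z$. By convexity it cannot increase $I_e$. For lower bounds we may therefore work with the averaged state. Let $m_\pm$ be the eigenvalues of its $\{|00\rangle,|11\rangle\}$ block. Then

$$I_e=D-H(A,V)-H(B,U),\qquad D=H(A,B)-H(m_+,m_-). \tag{8}$$

By Eq. (2) and a standard bound on the logarithmic mean,

$$D=-\int_0^\infty\ln\Big[1-\frac{z^2}{(t+A)(t+B)}\Big]dt\ge z^2\,\frac{\ln A-\ln B}{A-B}\ge\frac{4z^2}{(\sqrt A+\sqrt B)^2}. \tag{9}$$

The extremal states are constructed as follows. For $y>0$, let $r>y$ solve

$$\sinh y\cosh r-\frac yr\cosh y\sinh r=\frac12. \tag{10}$$

The solution is unique, because the left side increases from $0$ to $\infty$ with $r$. Define

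$$\mu=\sqrt{r^2-y^2},\qquad Z=e^y+2\cosh r,\qquad \nu=\ln\frac{Z}{2\cosh y},\qquad C_y=\frac{2\mu\sinh r}{rZ}. \tag{11}$$

Let $\sigma_y$ be the state that equals $e^{y\sigma_z+\mu\sigma_x}/Z$ on the $\{|00\rangle,|11\rangle\}$ block and has $V=e^y/Z$, $U=0$. Its concurrence is $C_y$. Equation (10) gives $r\to\infty$ as $y\to0$ and $y/r\to1$ as $y\to\infty$, so $C_y$ takes every value in $(0,1)$.

*For every $y>0$, every two-qubit state obeys*

$$\boxed{I_e\ge\mu C-\nu,} \tag{12}$$

*with equality for $\sigma_y$. The minimum of $I_e$ at concurrence $C_y$ is thus $I_{\min}(C_y)=\mu C_y-\nu$.*

To prove this, note that Eq. (10) says that the $Q'$ marginal of $\sigma_y$ is $e^{y\sigma_z}/(2\cosh y)$. For a state with $U=0$ it follows that

$$I_e-2\mu z+\nu=S(\rho\|\sigma_y)-S(\rho^{Q'}\|\sigma_y^{Q'})\ge0,$$

by monotonicity of the relative entropy, with equality at $\sigma_y$. Exchanging the labels $0$ and $1$ on both qubits covers $V=0$. The choice $A=V=1/2$ shows that $\nu\ge\ln2$, which settles $C=0$.

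By Eq. (7), it remains to show that the homogeneous function

$$\Psi=H(A,V)+H(B,U)-D+2\mu\big(z-\sqrt{UV}\big)-\nu(A+B+U+V)$$

is never positive. We know this when $UV=0$. Suppose $\Psi>0$ somewhere, and maximize over $U,V\ge0$ with $A,B,z$ fixed. The maximum exists since $\nu>0$, and it must have $U,V>0$.

Put $w_1=\mu\sqrt{U/V}$ and $w_2=\mu\sqrt{V/U}$, so that $w_1w_2=\mu^2$ and $2\mu\sqrt{UV}=w_1V+w_2U$. With $k(w)=-\ln(1-e^{-w})$ we have $\max_V[H(A,V)-wV]=Ak(w)$. Therefore

$$\Psi\le2\mu z-D-\nu(A+B)+Ak(\nu+w_1)+Bk(\nu+w_2). \tag{13}$$

First let $\mu^2\ge1/2$. The inequality $-\ln x\le(1-x)/\sqrt x$ on $(0,1)$ gives $\ln x\,\ln(1-x)\le1/2$. Taking $x=e^{-w_1}$ yields $e^{-w_1}+e^{-w_2}\le1$. The series $k(w)=\sum_n e^{-nw}/n$ then gives

$$k(\nu+w_1)+k(\nu+w_2)\le k(\nu).$$

The last two terms of Eq. (13) thus sum to at most $\max(A,B)\,k(\nu)$. The resulting bound is the maximum of $\Psi$ on $UV=0$, which is a contradiction.

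Now let $\mu^2<1/2$. At the maximum, the second derivative along $(U-s,V+s)$ is nonpositive. Since $\partial_V^2H(A,V)\ge-1/V$,

$$0\ge\frac{\mu(U+V)^2}{2(UV)^{3/2}}-\frac1U-\frac1V,$$

that is, $w_1+w_2\le2$. For $\{i,j\}=\{1,2\}$ we obtain

$$(2+3w_i)(w_j+\mu)=2w_j+3\mu w_i+2\mu+3\mu^2\le3\sqrt2+\sqrt2+\tfrac32<8.$$

Using $\nu\ge\ln 2$, $1-e^{-w}\ge w/(1+w)$ and $\ln(1+x)\ge2x/(2+x)$, we find

$$\nu-k(\nu+w_i)\ge\ln(2-e^{-w_i})\ge\frac{2w_i}{2+3w_i}\ge\frac{\mu^2+\mu w_i}{4}.$$

Equation (9) gives $2\mu z-D\le\mu^2(\sqrt A+\sqrt B)^2/4$. Equation (13) then becomes

$$\Psi\le\frac\mu4\big(2\mu\sqrt{AB}-w_1A-w_2B\big)\le0,$$

again a contradiction. This proves Eq. (12).

We find that the attainable region is exactly

$$I_{\min}(C)\le I_e\le f(C^2), \tag{14}$$

with $I_{\min}(0)=-\ln2$ and $I_{\min}(1)=\ln2$. The upper boundary is the familiar pure-state curve, and it follows from Eq. (5) by concavity. All intermediate values occur, because the states with $U=0$ and $z=C/2$ form a convex set that meets both boundaries.

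The lower boundary crosses zero at $y\approx0.40$, $r\approx1.71$, where $C\approx0.724$. For Bell-diagonal states the corresponding value is only $0.621$ [5]. So the similarity seen in Ref. [3] belongs to the most favorable channel, and a strongly entangled output can have negative coherent information.

A sender is free to adapt the input to the channel. The coherent information guaranteed by the channel concurrence alone is

$$q(c)=\inf_{\text{channels of concurrence }c}\ \max_{\text{inputs}}\ I_e . \tag{15}$$

*With $\delta=2c^2-1$,*

$$\boxed{q(c)=0\ \ (\delta\le0),\qquad q(c)\ge\frac{\delta^2}{3}\ \ (\delta>0),\qquad \lim_{\delta\to0^+}\frac{q(c)}{\delta^2\ln^2\delta}=1.} \tag{16}$$

The first statement holds because amplitude damping with transmissivity $c^2\le1/2$ has concurrence $c$ and is antidegradable [6].

For $\delta>0$, choose the bases of Eq. (7) for the output of a maximally entangled input. Now use an input whose Schmidt weights in this basis of $R$ are in the ratio $1:\xi$. The averaged output, scaled to have trace $1+\xi$, has

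$$A=1-u,\qquad U=u,\qquad B=\xi(1-v),\qquad V=\xi v,\qquad z=\gamma\sqrt\xi,$$

where

$$c+\sqrt{uv}\le\gamma\le\sqrt{(1-u)(1-v)}. \tag{17}$$

After relabeling we may assume $u\le v$. There are two cases.

If $v-u\le1/4$, we take $\xi=1$, so that $S(\rho^{Q'})\ge h(5/8)$. The entropy $S_e$ is at most the Shannon entropy in the basis $(|00\rangle\pm|11\rangle)/\sqrt2$, $|10\rangle$, $|01\rangle$. For $s\ge1$, apply the Gibbs inequality with the weights

$$\tfrac72,\qquad\tfrac27,\qquad\tfrac23\big(\tfrac27\big)^{1/s},\qquad\tfrac32\big(\tfrac27\big)^{s}.$$

Since $(2/7)^{1/s}\le1-5/(7s)$ and $(2/7)^s\le2/(7s)$, their sum is at most $187/42$. Hence

$$S_e\le\ln\tfrac{187}{42}-\Big(\gamma-\frac{v/s+su}{2}\Big)\ln\tfrac72+\frac{v-u}{2}\ln\tfrac32 .$$

Optimizing over $s$ and using Eq. (17) gives

$$I_e\ge h(\tfrac58)-\tfrac18\ln\tfrac32-\ln\tfrac{187}{42}+c\ln\tfrac72>0.003+\Big(c-\frac1{\sqrt2}\Big)\ln\tfrac72 . \tag{18}$$

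At $c=1/\sqrt2$ the four terms are $0.66156-0.05068-1.49344+0.88584$. As $c-1/\sqrt2\ge\delta/(2+\sqrt2)$, we get $I_e>0.003+\delta/3$, which is enough for both lower bounds in Eq. (16).

If $v-u>1/4$, Eq. (17) gives $1/4<v<1/2$ and $\delta<1/2$. It also gives $u<1/22$. Indeed, $\sqrt{(1-u)(1-v)}-\sqrt{uv}$ decreases in both variables, and at $(u,v)=(1/22,13/44)$ it equals $(\sqrt{651}-\sqrt{13})/\sqrt{968}<0.705$.

Put $b=1-v$ and $a=\sqrt{u/(1-u)}$, so that $a<21^{-1/2}$. Take any $\epsilon>0$ with $a\le\epsilon\le21^{-1/2}$, and put $\ell=\ln(1/\epsilon)>1.52$. Choose $\xi$ so that $B=\epsilon(A+V)$. Then

$$\xi=\frac{\epsilon(1-u)}{b-\epsilon v},\qquad \frac{\xi}{1+\xi}=\frac{\epsilon(1-u)}{b+\epsilon(b-u)}\ge\epsilon ,$$

where the inequality uses $v-u>\epsilon$. Equation (8) can be rewritten as

$$(1+\xi)I_e=H(A+V,B)-H(m_+,V,m_-)-H(B,U).$$

The first term equals $(A+B+V)\ln(1+\epsilon)+B\ell$. For the second we use the Gibbs inequality with weights $1,\ \epsilon(1-\epsilon),\ \epsilon^2$. Their difference is at least $(B-V-2m_-)\ell+V\ln(1-\epsilon)$.

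Since $m_+\ge A$, we have $m_-\le B-z^2/A$. Together with $v>1/4$ and $c>1/\sqrt2$, this gives

$$\frac{B-V-2m_-}{\xi}\ge\frac{2\gamma^2}{1-u}-1\ge2\big(c\sqrt{1+a^2}+a\sqrt v\big)^2-1\ge\delta+\sqrt2\,a+\tfrac32a^2 .$$

For the third term, $H(B,U)\le\xi b\,H(1,a^2/\epsilon)$. Write $a=\eta\epsilon$ with $\eta\le1$. The inequalities $H(1,x)\le x\ln(1/x)+x+x^2/2$ and $\eta\ln(1/\eta)\le1-\eta$ give

$$H(1,a^2/\epsilon)\le a(\eta\ell+2-\eta)+\frac{a^2}{2}\le a(\ell+1)+\frac{a^2}{2}.$$

Finally, $(\sqrt2-b)\ell>1$, $\ \tfrac32\ell-\tfrac b2>v$, and $\ln(1-\epsilon)\ge-\epsilon-\epsilon^2$. Collecting the terms,

$$I_e\ge\frac{\xi}{1+\xi}\Big[\delta\ell+v(a+a^2)-v(\epsilon+\epsilon^2)\Big]. \tag{19}$$

For $\epsilon=\max(a,\delta/3)$ the bracket exceeds $\delta$ and the prefactor is at least $\delta/3$. This proves $q(c)\ge\delta^2/3$.

For the limit $\delta\to0$, put $L=\ln(1/\delta)$ and $\epsilon_0=\delta L/(2v)$, and take $\epsilon=\max(a,\epsilon_0)$. If $\epsilon=\epsilon_0$, then $u\to0$ and Eq. (19) gives $I_e\ge[1+o(1)]\,\delta^2L^2/(4vb)$. If $\epsilon=a$, it gives

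$$I_e\ge\delta a\ln(1/a)\ge\delta\epsilon_0\ln(1/\epsilon_0)=[1+o(1)]\,\delta^2L^2/(2v).$$

The errors are uniform in $u$ and $v$. Since $4vb\le1$ and $2v\le1$, we conclude that $q(c)\ge[1+o(1)]\,\delta^2L^2$. The use of a nearly pure input here is a quantitative form of Siddhu's log-singularity method [17].

The matching upper bound comes from the damping-dephasing channel with Kraus operators

$$\operatorname{diag}(1,c),\qquad\sqrt v\,|0\rangle\langle1|,\qquad\sqrt p\,|1\rangle\langle1|,$$

where $p=\delta L/2$ and $v=1-c^2-p$. Its concurrence is $c$. Let an arbitrary input state of $Q$ have determinant $\Delta>0$ and population $x$ in $|1\rangle$. (Pure inputs give $I_e=0$.) Denoting the Kraus operators by $E_i$, we have $S_e=S(W)$ with $W_{ij}=\operatorname{Tr}E_i\rho^QE_j^\dagger$ [2].

Let $e_2$ and $e_3$ be the second and third elementary symmetric functions of the eigenvalues of $W$. At fixed $x$, the quantities $e_2$ and $\det\rho^{Q'}$ are affine in $\Delta$ with slopes $v$ and $c^2$, and they coincide at $\Delta=0$. Also $e_2\le1-W_{00}$. Thus

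$$\det\rho^{Q'}=e_2+(\delta+p)\Delta,\qquad v\Delta\le e_2\le(1-c^2)x,$$

and direct expansion gives $e_3=vpx\Delta$.

Put $\zeta=v\Delta\le1/8$, $\alpha=(\delta+p)/v$ and $\kappa=p/(1-c^2)\le\alpha$, so that $e_3\ge\kappa\zeta e_2$. By Eq. (2),

$$I_e\le\int_0^\infty\ln\Big[1+\frac{\alpha\zeta}{t^2+t+e_2}\Big]dt-\int_0^\infty\ln\Big[1+\frac{\kappa\zeta e_2}{t(t^2+t+e_2)}\Big]dt .$$

The right side decreases with $e_2$, so we may replace $e_2$ by $\zeta$. Define

$$K=\int_0^\infty\frac{dt}{t^2+t+\zeta}=\ln(1/\zeta)+O\big(\zeta\ln(1/\zeta)\big).$$

The first integral is at most $\alpha\zeta K$. In the second we substitute $t=\zeta s$ and compare with Eq. (3), using that $\ln(1+x)$ has slope at most one. This shows that it is at least $\zeta[f(4\kappa)-\kappa\zeta K]$. Hence

$$I_e\le\alpha\zeta\Big[\ln(1/\zeta)-\frac{f(4\kappa)}{\alpha}+O\big(\zeta\ln(1/\zeta)\big)\Big].$$

Now $f(4\kappa)=\kappa[1+\ln(1/\kappa)+o(1)]$, $\ \kappa/\alpha=1-[2+o(1)]/L$, and $\ln(1/\kappa)=[1+o(1)]L$. Therefore $f(4\kappa)/\alpha=\ln(1/\kappa)-1+o(1)$.

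The bracket is negative unless $\zeta=O(\kappa)$, and in that range its error term tends to zero. Maximizing over $\zeta$ gives

$$I_e\le[1+o(1)]\,\alpha\kappa=[1+o(1)]\,4p^2=[1+o(1)]\,\delta^2L^2 .$$

This completes the proof of Eq. (16).

A threshold of the same kind exists for channels on a $d$-level system. Replace $c$ by the G-concurrence $g$ [18], the minimum of $\sum_i|\det E_i|^{2/d}$ over Kraus representations. There is always a representation in which every operator except $E_0$ is singular [19]. Then

$$P=\operatorname{Tr}E_0^\dagger E_0/d\ge|\det E_0|^{2/d}\ge g.$$

For a maximally entangled input, the output contains with weight $P$ a pure state whose Schmidt weights are at most $1/(Pd)$. The remainder has coherent information at least $-\ln d$, and mixing costs at most $h(P)$. So

$$I_e\ge P\ln(Pd)-(1-P)\ln d-h(P)\ge(2g-1)\ln d-1.07 .$$

On the other hand, the channel in which every excited level decays to $|0\rangle$ with probability $1/2$ is antidegradable and has $g=2^{-(d-1)/d}$. The threshold for guaranteed positive coherent information therefore lies between $2^{-(d-1)/d}$ and $1/2+0.54/\ln d$, and it tends to $1/2$. Equation (16) shows that the lower value is exact for $d=2$. We have not determined the exact threshold for $d\ge3$, or the exact value of $q(c)$ away from the threshold.

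In summary, the relations found for the dephasing model hold as inequalities for all qubit channels, and dephasing has the largest capacity at given concurrence. The opposite extreme is formed by the rank-three states $\sigma_y$, which complete the region of concurrence and coherent information. With a suitable input, one use of any qubit channel with concurrence above $1/\sqrt2$ has positive coherent information. Both this threshold and the asymptotic rate above it are optimal.

---

[1] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[2] B. Schumacher, Phys. Rev. A **54**, 2614 (1996); B. Schumacher and M. A. Nielsen, *ibid.* **54**, 2629 (1996).

[3] Y. Xiang and S.-J. Xiong, arXiv:0705.1813.

[4] T.-C. Wei, K. Nemoto, P. M. Goldbart, P. G. Kwiat, W. J. Munro, and F. Verstraete, Phys. Rev. A **67**, 022110 (2003).

[5] N. Friis, S. Bulusu, and R. A. Bertlmann, arXiv:1609.04144.

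[6] M. M. Wolf and D. Pérez-García, Phys. Rev. A **75**, 012303 (2007).

[7] V. Siddhu, D. Abdelhadi, T. Jochym-O'Connor, and J. Smolin, arXiv:2405.06231.

[8] R. G. Ahmed, S. Bhalerao, S. Lee, F. Leditzky, D. Leung, L. Schaeffer, and G. Smith, arXiv:2609.39747; *Quantum capacity of qubit channels in Gaussian-land*, arXiv:2612.35474.

[9] T. Konrad *et al.*, Nat. Phys. **4**, 99 (2008).

[10] R. Jozsa and G. Mitchison, J. Math. Phys. **56**, 062201 (2015).

[11] F. Mintert and A. Buchleitner, Phys. Rev. Lett. **98**, 140505 (2007).

[12] A. I. Barvinok, Discrete Comput. Geom. **13**, 189 (1995); G. Pataki, Math. Oper. Res. **23**, 339 (1998).

[13] V. Coffman, J. Kundu, and W. K. Wootters, Phys. Rev. A **61**, 052306 (2000).

[14] G. Smith and J. A. Smolin, arXiv:0712.2471.

[15] I. Devetak and P. W. Shor, Commun. Math. Phys. **256**, 287 (2005); G. Smith, Phys. Rev. A **78**, 022306 (2008).

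[16] F. Verstraete, J. Dehaene, and B. De Moor, Phys. Rev. A **64**, 010101(R) (2001); F. Verstraete, Ph.D. thesis, KU Leuven (2002).

[17] V. Siddhu, Nat. Commun. **12**, 5750 (2021).

[18] G. Gour, Phys. Rev. A **71**, 012318 (2005).

[19] G. Gour and Y. Guo, Quantum **2**, 81 (2018).
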